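# Completely integrable systems in multi-dimensions by the dressing method with a nontrivial kernel

Claude

*Autonomous unpublished manuscript*

## Abstract

Zenchuk and Santini obtained nonlinear PDEs in $n$ independent variables from a dressing operator with a nontrivial kernel, together with particular solutions depending on arbitrary functions of $n-2$ variables. For every $n\ge4$ we give a system of this type whose general solution depends on functions of $n-1$ variables, and we prove that the dressing produces all its regular local analytic solutions. For $n\ge7$ the system consists of their block equations alone, with a different outer dressing function. The proof shows that these equations force a hidden matrix field to solve the $N$-wave system. This also yields a Lax representation, and shows that $n-2$ is the exact dimension for the original outer function.

## 1 Introduction

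The integration of the Korteweg–de Vries equation [1] led to the dressing method [2,3], which solves nonlinear PDEs by means of a linear integral equation $\Psi U=\Phi$. Classically $\Psi$ is invertible, and soliton equations such as the $N$-wave system appear in at most three dimensions. The known integrable systems in higher dimensions, such as the self-dual Yang–Mills equations [4] and the equations of commuting vector fields [5], rest on other mechanisms.

Zenchuk and Santini [6] allowed $\Psi$ to have a kernel and introduced an outer dressing function $G$. They say that a space of solutions has dimension $k$ if it is parameterized by sufficiently many functions of $k$ variables. A system in $n$ variables is completely integrable if $k=n-1$. They reached $k=n-2$, and observed that their equations did not appear to be compatibility conditions of linear problems.

Zenchuk [7] then obtained functions of $n-1$ variables, but too few of them. He regards a system with compatible constraints as completely integrable when the dressing supplies all its initial-boundary data, and he showed that his system fails this test. Among later multidimensional $N$-wave type equations, complete integrability is left unproved in [8], and the solution space found in [9] is not full. Full solution spaces were obtained in [10], for equations solvable by characteristics, and in [11], for a linearizable system. We know of no such result for a system that comes from a nontrivial kernel and contains the $(2+1)$-dimensional $N$-wave system. This paper provides one.

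Let $Q\ge3$, $n\ge4$ and $1\le m\le n-2$. Let $B_j$ and $\alpha_{jk}$ ($j\le n$, $k\le m$) be constant diagonal $Q\times Q$ matrices, with $B_1=I$ and $\alpha_{jk}=\delta_{jk}I$ for $j\le m$. The fields are $Q\times Q$ matrices $v$, $v^1$, $w$, $w^k$ and $w^{kl}=w^{lk}$, where $k,l=1,\dots,m$. With $L_jX=X_{x^j}-X_{x^1}B_j-X[v,B_j]$, define the blocks

$$
\begin{aligned}
E^v_j&=L_jv-[B_j,v^1],\\
E^0_j&=L_jw-\sum_k\alpha_{jk}w^k+w^1B_j,\\
E^k_j&=L_jw^k-\sum_l\alpha_{jl}w^{kl}+w^{k1}B_j .
\end{aligned}\tag{1}
$$

The system is

$$
E^a_j=E^a_2\,(E^v_2)^{-1}E^v_j,\qquad j=3,\dots,n,\quad a=0,\dots,m. \tag{2}
$$

It is closed by prescribing a forcing $\gamma$:

$$
w=\gamma(x). \tag{3}
$$

For $m=n-3$, equations (2) are those of [6, Sec. 3.2.2], including the ones treated there as symmetries. Our $w,w^k$ are the $w^{00},w^{k0}$ of that paper. The diagonal of $v^1$ does not enter (1), and we ignore it.

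All functions are holomorphic germs at $x=0$. The constants satisfy the generic conditions (A1), (A2) of Sec. 2.1. A solution is *regular* if its blocks satisfy at $x=0$ the open rank conditions of Sec. 3.2.

**Theorem.**

1. *Let $n\ge7$. For every regular solution of (2), the matrices*
$$z=E^0_2(E^v_2)^{-1},\qquad z^k=E^k_2(E^v_2)^{-1},\qquad h=v+z^{-1}(z^1-z_{x^1}-w)$$
*satisfy equations (15) and (16) below. In particular, $h$ solves the $N$-wave system. For $4\le n\le6$ we adjoin (15) and (16) to the system.*
2. *Every regular solution of the system is produced by the dressing method with a one-dimensional kernel.*
3. *The regular solutions satisfying (3) correspond one-to-one to sets of $Q^2$ functions of $m+1$ variables, $Q(Q-1)$ functions of two variables and $Q$ functions of one variable. These data are arbitrary, apart from an open condition on finitely many Taylor coefficients. The condition can be met for generic $\gamma$, and for $\gamma=I$ if $m=n-2$.*
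4. *In the variables $(h,z,v)$, the system is the compatibility condition of the linear system (22), supplemented by quadratures for the diagonal of $h$.*

Thus $m=n-2$ and $\gamma=I$ give, for every $n\ge4$, a constant-coefficient system with a solution space of dimension $n-1$, all of whose data are supplied by the dressing. For $m=n-3$ the dimension is exactly $n-2$.

We remark that raising $m$ easily gives particular solutions with more variables. The main point is to prove that there are no other regular solutions. This is asserted for the whole overdetermined system (2). It is not asserted for its square subsystems, nor for the four-dimensional prototype of [6].

In Sec. 2 we describe the local solutions of the $N$-wave system. In Sec. 3 we derive (2) and prove parts 1 and 4. In Sec. 4 we prove parts 2 and 3 and discuss kernels of higher dimension. Sec. 5 lists what remains open.

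## 2 The classical dressing algorithm

### 2.1 The $N$-wave system

We use the diagonal matrices of 1-forms

$$
\theta=\sum_jB_j\,dx^j=\operatorname{diag}(\theta_r),\qquad
\omega_k=\sum_j\alpha_{jk}\,dx^j=\operatorname{diag}(\omega^r_k).
$$

Let $y^r$ and $u^r_k$ be the linear functions with $dy^r=\theta_r$ and $du^r_k=\omega^r_k$. Matrix indices are $r,s,t$, and $\langle\cdots\rangle$ denotes a linear span. We assume:

- **(A1)** $B_2$ has distinct diagonal entries, and any three of the $\theta_r$ are linearly independent.
- **(A2)** For $r\ne s$, the forms $\theta_r,\theta_s,\omega^r_1,\dots,\omega^r_m$ are linearly independent.

For a matrix form $X$, we write $X\equiv0$ if $X\wedge\theta=0$, or equivalently if $X=S\wedge\theta$ for some $S$. This relation is preserved by left multiplication. For a 1-form $X=\sum X_jdx^j$ it means $X_j=X_1B_j$ for all $j$. Note that $\theta\wedge\theta=0$.

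As in [6], the inner dressing functions satisfy

$$
d\Psi=\Phi\,\theta\,C,\qquad d\Phi=\Phi_{x^1}\theta,\qquad dC=\theta\,C_{x^1}. \tag{4}
$$

Products of spectral functions include integration over the spectral parameter, and all operators are bounded and holomorphic in $x$.

Suppose that $\Psi$ is invertible, and put $U=\Psi^{-1}\Phi$ and $h=CU$. Then $dU+U\theta h=\Psi^{-1}\Phi_{x^1}\theta$ and $dh+h\theta h=\theta C_{x^1}U+C\Psi^{-1}\Phi_{x^1}\theta$. Hence

$$
(dh+h\theta h)_{rs}\in\langle\theta_r,\theta_s\rangle\qquad\text{for all }r,s, \tag{5}
$$

and the rows $\psi$ of $U$ satisfy

$$
d\psi+\psi\theta h\equiv0. \tag{6}
$$

The off-diagonal part of (5) is the $N$-wave hierarchy, and (6) is its linear problem.

### 2.2 Solution space

The two lemmas of this subsection are classical in substance. The count of arbitrary functions goes back to Darboux [12], and the integral equation is a local version of the Marchenko-type equation of Zakharov [13]. We prove them in the form needed later.

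**The Cauchy problem.** Put $\Omega=\theta\wedge(dh+h\theta h)\wedge\theta$. It involves only the off-diagonal entries of $h$, and the off-diagonal part of (5) is $\Omega=0$. For any $h$,

$$
d\Omega=\theta h\wedge\Omega-\Omega\wedge h\theta. \tag{7}
$$

Suppose that $\Omega=0$ on the subspace of $x^1,\dots,x^{j-1}$, which is trivially true for $j=3$. Since $(\theta_r\wedge\theta_s)(\partial_1,\partial_2)\ne0$ for $r\neq s$, the equation $\Omega(\partial_1,\partial_2,\partial_j)=0$ is a Cauchy–Kovalevskaya system in $x^j$. We use it to extend the off-diagonal entries.

Each $\Omega_{rs}$ is divisible by $\theta_r\wedge\theta_s$, so all components of $\Omega$ are linear combinations of the entries of the $\Omega(\partial_1,\partial_2,\partial_i)$. Evaluating (7) on $(\partial_1,\partial_2,\partial_i,\partial_j)$, $3\le i<j$, gives a linear homogeneous Cauchy–Kovalevskaya system for these entries, with zero data. Hence $\Omega=0$ on the subspace of $x^1,\dots,x^j$.

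On a hyperplane $y^r=\text{const}$, the form $(h\theta h)_{rr}$ is then closed, since its differential is $(-h\theta h\wedge\theta h+h\theta\wedge h\theta h)_{rr}=0$. So (5) determines $h_{rr}$ by quadrature from its values on the $x^1$-axis.

For (6), the form $\Xi=(d\psi+\psi\theta h)\wedge\theta$ satisfies $d\Xi=\Xi\wedge h\theta-\psi\Omega$. Take as first axis any line on which no $\theta_s$ vanishes. The same induction applies with the equations $\Xi(\partial_1,\partial_j)=0$. We have proved:

**Lemma 1.** *(a) If $B_1=I$ and $B_2$ has distinct entries, (5) has a unique solution with prescribed $h_{rs}$ ($r\ne s$) on the $(x^1,x^2)$-plane and prescribed $h_{rr}$ on the $x^1$-axis.*

*(b) For any constant diagonal $\theta$, if $\Omega=0$, then (6) has a unique solution with prescribed values on a line on which no $\theta_s$ vanishes. It depends holomorphically on parameters.*

**The dressing data.** Let $h$ solve (5). Add $Q$ variables $x^{n+t}$, taking for $B_{n+t}$ the diagonal matrix units, and extend $h$ by Lemma 1(a). The forms $\theta_t=dy^t$ are now independent, and by (5) the extension depends only on $y$. Thus $h(x)=\hat h(y(x))$, where $\hat h$ solves the Darboux system. In these variables (5) and (6) read

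$$
\partial_{y^t}\hat h_{rs}=-\hat h_{rt}\hat h_{ts}\quad(t\ne r,s),\qquad
\partial_{y^t}\psi_s=-\psi_t\hat h_{ts}\quad(t\ne s). \tag{8}
$$

By induction on the degree, all Taylor coefficients of $\hat h$ and $\psi$ are determined by their *Goursat data*. These are $\hat h_{rs}$ on the $(y^r,y^s)$-plane, $\hat h_{rr}$ on the $y^r$-axis, and $\psi_s$ on the $y^s$-axis.

Let $F_{rs}(\xi,\eta)$ be holomorphic for $|\xi|,|\eta|<\rho$ and continuous on the closure, with $F_{rr}$ independent of $\eta$. On the circle $|\lambda|=\rho$, with measure $d\lambda/2\pi i$, put

$$
\Phi^0_{rs}=\frac{\delta_{rs}}{\lambda-y^s},\qquad
C^0_{rs}=F_{rs}(y^r,\mu),\qquad
\Psi^0=\mathrm{Id}+\mathcal K,\qquad
\mathcal K_{rs}=\int_0^{y^r}\frac{F_{rs}(\xi,\mu)}{\lambda-\xi}\,d\xi. \tag{9}
$$

These satisfy (4), and $\Psi^0$ is invertible on continuous functions for small $y$. Let $U^0=(\Psi^0)^{-1}\Phi^0$. The computation of Sec. 2.1 holds equally in the variables $y$.

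For a row $g$, holomorphic in the disc and continuous on its closure, Cauchy's formula gives

$$
(g\mathcal K)_s(\eta)=\sum_t\int_0^{y^t}g_t(\xi)F_{ts}(\xi,\eta)\,d\xi,\qquad
(gU^0)_s=\sum_{k\ge0}(-1)^k(g\mathcal K^k)_s(y^s). \tag{10}
$$

In the supremum norm, $\|g\mathcal K\|\le Q\rho\|F\|\|g\|$ whenever all $|y^t|\le\rho$.

Row $r$ of $C^0U^0$ is given by (10) with $g_t=F_{rt}(y^r,\cdot)$. The Goursat data of $C^0U^0$ are therefore $F+\mathcal N(F)$, where the $k$-th term of $\mathcal N$, $k\ge1$, is $(k+1)$-linear in $F$ with norm at most $(Q\rho)^k$.

Let $M_0$ bound the Goursat data of $\hat h$ on a fixed polydisc. For small $\rho$, the map $\mathcal N$ sends the ball $\|F\|\le2M_0$ into the ball of radius $M_0$, with Lipschitz constant at most $1/2$. By the contraction principle, some $F$ gives $C^0U^0$ the Goursat data of $\hat h$. Hence $C^0U^0=\hat h$.

Likewise, the linear map from $g$ to the Goursat data of $gU^0$ is $\mathrm{Id}+O(\rho)$, and so it is invertible. This proves:

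**Lemma 2.** *Let $h$ solve (5). For every sufficiently small $\rho$ there are data (9) with $C^0U^0=\hat h$. Every solution $\psi$ of (8) whose Goursat data are holomorphic on the closed disc of radius $\rho$ equals $gU^0$, where $g$ depends linearly and boundedly on those data.*

## 3 Completely integrable PDEs in multi-dimensions

### 3.1 The dressing algorithm with a one-dimensional kernel

Keep (4), and suppose that $\ker\Psi$ is spanned by the $Q$ columns of a matrix $H$, normalized by $CH=I$. This is the one-dimensional kernel of [6]. Let the outer dressing function satisfy

$$
dG=\sum_{k=1}^m\omega_k\,G_{x^k}. \tag{11}
$$

For a solution $U$ of $\Psi U=\Phi$, the fields are

$$
v=CU,\qquad v^1=C_{x^1}U,\qquad w=GU,\qquad w^k=G_{x^k}U,\qquad w^{kl}=G_{x^kx^l}U.
$$

For arbitrary fields, define $\nabla X=dX+(-1)^pX\wedge\theta v$ on matrix $p$-forms, and put

$$
b=\nabla v-\theta v^1,\qquad e^0=\nabla w-\sum_k\omega_kw^k,\qquad e^k=\nabla w^k-\sum_l\omega_lw^{kl}. \tag{12}
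$$

Direct computation, using $\theta\wedge\theta=0$, gives

$$
\nabla(S\wedge X)=dS\wedge X+(-1)^{\deg S}S\wedge\nabla X,\qquad
\nabla\theta=0,\qquad
\nabla^2X=-X\wedge\theta\wedge b. \tag{13}
$$

In particular, $X\equiv0$ implies $\nabla X\equiv0$.

The blocks (1) are $E^v_j=b_j-b_1B_j$ and $E^a_j=e^a_j-e^a_1B_j$. So, when $E^v_2$ is invertible, (2) is equivalent to

$$
e^0\equiv z\,b,\qquad e^k\equiv z^k\,b. \tag{14}
$$

Differentiating $\Psi U=\Phi$ gives $\Psi\nabla U\equiv0$. Hence $\nabla U\equiv H\,C\nabla U=Hb$. Multiplying by $G$ and by $G_{x^k}$, we obtain (14) with $z=GH$ and $z^k=G_{x^k}H$.

Differentiating $\Psi H=0$ gives $\Psi(dH+U\theta)=0$. With $h=C_{x^1}H$ we have $C\,dH=-\theta h$, and therefore

$$
dH+U\theta=H(v\theta-\theta h).
$$

This is a normalized form of the second linear problem of [6, Sec. 3.3]. Multiplying it by $G$ and by $C_{x^1}$ gives

$$
dz+z\theta h+(w-zv)\theta=\sum_k\omega_kz^k, \tag{15}
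$$

$$
dh+h\theta h+(v^1-hv)\theta=\theta\,T\qquad\text{for some matrix function }T. \tag{16}
$$

The $dx^1$ component of (15) is the formula for $h$ in the Theorem. Equation (16) implies (5). Equation (15) implies that $z$ solves the linear system

$$
(dz+z\theta h)_{rs}\in\langle\theta_s,\omega^r_1,\dots,\omega^r_m\rangle. \tag{17}
$$

That is, row $r$ of $z$ solves (6) on each leaf $u^r_1,\dots,u^r_m=\text{const}$.

Thus every dressing solution satisfies (14)–(16).

### 3.2 The block equations imply the $N$-wave system

We now assume only (2), with no dressing. Consider the following condition on $b$ at a point. For each $r$ and each row $p=(p_1,\dots,p_Q)$ of covectors,

$$
\theta_r\wedge\sum_tp_t\wedge b_{ts}\wedge\theta_s=0\ \text{ for all }s\ne r
\quad\Longrightarrow\quad p_1,\dots,p_Q\in\langle\theta_r\rangle. \tag{18}
$$

It says that $Q$ matrices, linear in the $E^v_j$, have maximal rank. It is therefore an open condition.

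A solution is **regular** if, at $x=0$, the blocks $E^v_2$ and $E^0_2$ are invertible and, in case $n\ge7$, condition (18) holds. Then $z$ is invertible.

Let $n\ge7$ and take a regular solution of (2). Apply $\nabla$ to (12). By (13) and the symmetry of $w^{kl}$,

$$
\nabla b=-v\theta\wedge b+\theta\wedge\nabla v^1,\qquad
\nabla e^0=-w\theta\wedge b+\sum_k\omega_k\wedge e^k. \tag{19}
$$

By (14), $\nabla e^0\equiv dz\wedge b+z\nabla b$ and $e^k\equiv z^kb$. Substituting these in (19) gives

$$
M\wedge b+\theta\wedge\nabla v^1\equiv0,\qquad
M=z^{-1}\Big(dz+(w-zv)\theta-\sum_k\omega_kz^k\Big). \tag{20}
$$

Wedging row $r$ of (20) with $\theta_r$ removes the term with $v^1$. By (18), row $r$ of $M$ is a multiple of $\theta_r$. Hence $M=-\theta h$ for a matrix function $h$, and this is (15).

Now (20) reads $\theta\wedge\nabla v^1\equiv\theta h\wedge b$. The first identity in (19) becomes

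$$
\nabla b+A\wedge b\equiv0,\qquad A=v\theta-\theta h.
$$

Apply $\nabla$ once more. By (13),

$$
(dA+A\wedge A-b\wedge\theta)\wedge b\equiv0.
$$

The three terms in the bracket are

$$
\begin{aligned}
dA&=dv\wedge\theta+\theta\wedge dh,\\
A\wedge A&=v\theta v\wedge\theta+\theta\wedge(h\theta h-hv\theta),\\
b\wedge\theta&=dv\wedge\theta+v\theta v\wedge\theta-\theta\wedge v^1\theta.
\end{aligned}
$$

Therefore

$$
\theta\wedge\big(dh+h\theta h+(v^1-hv)\theta\big)\wedge b\equiv0.
$$

A second use of (18) gives (16). This proves part 1 of the Theorem.

### 3.3 The rank condition is generic

We show that (18) holds for generic $b$ when $n\ge7$. Since the condition is Zariski open, one example for each $r$ suffices.

Work modulo $\theta_r$, in a space of dimension $n-1\ge6$. Let $\tau_1,\dots,\tau_{Q-1}$ be the images of the $\theta_s$, $s\ne r$. By (A1), no two are proportional. Choose covectors $c_1,\dots,c_4$ and $g_i,g_i'$ ($3\le i\le Q-1$) such that any four of them, together with any two of the $\tau$'s, are independent. Choose the columns of $b$ so that the equations in (18) are

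$$
\begin{aligned}
(p_1\wedge c_1+p_2\wedge c_2+p_3\wedge c_3)\wedge\tau_1&=0,\\
(p_1\wedge c_4+p_2\wedge c_1+p_Q\wedge c_2)\wedge\tau_2&=0,\\
(p_i\wedge g_i+p_{i+1}\wedge g_i')\wedge\tau_i&=0,\qquad 3\le i\le Q-1.
\end{aligned}\tag{21}
$$

In each equation, every unknown lies in the span of the given covectors that occur there. To see this, wedge with the covectors multiplying the other unknowns.

The first two equations thus give $p_1,p_2\in\langle c_1,c_2\rangle$. Wedging the first with $c_3$ then gives $p_1\wedge c_1+p_2\wedge c_2=0$, whence $p_3\in\langle c_3,\tau_1\rangle$.

If $Q>3$, this plane meets $\langle g_3,g_3',\tau_3\rangle$ only in zero. So $p_3=0$ and $p_4\in\langle g_3',\tau_3\rangle$. Continuing in this way, $p_3=\dots=p_{Q-1}=0$ and $p_Q\in\langle g'_{Q-1},\tau_{Q-1}\rangle$.

In either case the plane containing $p_Q$ meets $\langle c_1,c_2,c_4,\tau_2\rangle$ only in zero, so $p_Q=0$. The second equation now gives $p_1=0$ and $p_2\wedge c_1=0$. Since also $p_2\wedge c_2=0$, we get $p_2=0$. Thus (18) is generic.

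### 3.4 Linear problems and their compatibility

Consider the following system for two columns $\varphi$ and $\chi$:

$$
\begin{aligned}
\varphi_{x^j}&=B_j\varphi_{x^1}+[B_j,h]\varphi,&&j=2,\dots,n,\\
\chi_{x^j}-\sum_k\alpha_{jk}\chi_{x^k}&=\Big(zB_j-\sum_k\alpha_{jk}zB_k\Big)\varphi,&&j=m+1,\dots,n.
\end{aligned}\tag{22}
$$

Call it compatible if it has a solution with any prescribed value of $\varphi$ at any point.

The first line says $\theta\wedge(d\varphi+h\theta\varphi)=0$, and its differential is $\Omega\varphi=0$. The second says that $d\chi_r=(z\theta\varphi)_r$ on the leaves $u^r=\text{const}$. Given the first line,

$$
d(z\theta\varphi)=(dz+z\theta h)\wedge\theta\varphi.
$$

So compatibility implies $\Omega=0$ and (17). The converse follows from Lemma 1(b), transposed, and the Poincaré lemma on the leaves.

Thus (22) is compatible exactly when (17) and the off-diagonal part of (5) hold. The diagonal part of (5) is the quadrature of Sec. 2.2. In Sec. 4.2 we show that (5) and (17) are equivalent to the nonlinear system, which completes the proof of part 4.

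## 4 Solution space

### 4.1 Construction of a dressing operator with a kernel

Let $h$ solve (5). We first parameterize the solutions of (17).

By (A2), for each $r$ there is a vector $\epsilon_r$ annihilated by all the $\omega^r_k$ and by none of the $\theta_s$. Let $P_r$ be the $(m+1)$-dimensional subspace spanned by $\partial_1,\dots,\partial_m,\epsilon_r$. The leaf $u^r=u$ meets $P_r$ in a line $\ell_u$ parallel to $\epsilon_r$. Applying Lemma 1(b) on the leaves, we find that (17) has a unique solution whose row $r$ is prescribed on $P_r$, for every $r$.

Let $z$ be any such solution. No $dy^s$ vanishes on the line $y(\ell_u)\subset\mathbb C^Q$. By Lemma 1(b), the values of row $r$ of $z$ on $\ell_u$ extend to a solution $Z^r(u;y)$ of the linear system in (8), holomorphic near $(0,0)$. By uniqueness, row $r$ of $z$ equals $Z^r(u^r(x);y(x))$.

Now take $\rho$ small enough for Lemma 2 to apply to all the $Z^r$ with $u$ near $0$. Then $Z^r(u;\cdot)=g^r(u)U^0$, with $g^r$ holomorphic in $u$. The matrix $G^0$ with rows $g^r(u^r(x))$ satisfies (11), and

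$$
h=C^0U^0,\qquad z=G^0U^0.
$$

It remains to create the kernel. We do this by a step modelled on the elementary Darboux transformation [14]. Add one discrete point to the circle, so that the unknown is a pair $(X(\lambda),X_0)$. Put $C'_{rs}=\int_0^{y^r}F_{rs}(\xi,\mu)\,d\xi$ and define

$$
\begin{aligned}
C(X,X_0)&=C'X+X_0,&\qquad G(X,X_0)&=G^0X,\\
\Psi(X,X_0)&=\Psi^0X-\Phi^0\,C(X,X_0),&\qquad \Phi&=-\Phi^0_{x^1}.
\end{aligned}\tag{23}
$$

Then $dC=\theta C^0=\theta C_{x^1}$, and

$$
d\Psi=\Phi^0\theta C^0-\Phi^0_{x^1}\theta C-\Phi^0\theta C^0=\Phi\theta C.
$$

So (4) and (11) hold. Adding the trivial equation at the discrete point makes $\Psi$ square, as in [6].

The kernel of $\Psi$ is spanned by $H=(U^0,\,I-C'U^0)$, and

$$
CH=I,\qquad C_{x^1}H=h,\qquad GH=z.
$$

For any matrix function $v$, the equation $\Psi U=\Phi$ has exactly one solution with $CU=v$. Its first component is $(\Psi^0)^{-1}\Phi+U^0v$.

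Thus every triple $(h,z,v)$, with $h,z$ solving (5), (17) and $v$ arbitrary, comes from a dressing solution of (14)–(16).

### 4.2 Fixing the arbitrary function

A solution of (14)–(16) is determined by its triple $(h,z,v)$, as follows.

1. By (A2), equation (15) determines $w$ and the $z^k$.
2. By (A1), equation (16) determines the off-diagonal part of $v^1$, and hence $b$ up to $\equiv$.
3. By (A2), the first equation in (14) determines the $w^k$, and the second then determines the $w^{kl}$.

Each step uses only differentiation and linear algebra. Together with Sec. 4.1, this shows that solutions of (14)–(16) correspond one-to-one to the triples $(h,z,v)$, and that all of them are dressing solutions.

A regular solution of the system satisfies (14)–(16), by part 1 if $n\ge7$ and by definition otherwise. This proves parts 2 and 4.

The arbitrary function of [6] can therefore be taken to be $v$ itself. By (17) and (A2), there is a unique matrix $Y$ with $dz+z\theta h+Y\theta=\sum_k\omega_kz^k$ for some $z^k$. Equation (15) gives $w=Y+zv$. Hence the closing relation (3) is solved by

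$$
v=z^{-1}(\gamma-Y). \tag{24}
$$

### 4.3 Dimensionality of the solution space

By (24), a regular solution of the closed system is determined by $(h,z)$. Conversely, $h$ and $z$ are the rational differential expressions in the fields given in the Theorem. By Lemma 1 and Sec. 4.1, the pairs $(h,z)$ correspond one-to-one to the following free data:

- the entries $z_{rs}$ on $P_r$, which are $Q^2$ functions of $m+1$ variables;
- the entries $h_{rs}$, $r\ne s$, on the $(x^1,x^2)$-plane, which are $Q(Q-1)$ functions of two variables;
- the entries $h_{rr}$ on the $x^1$-axis, which are $Q$ functions of one variable.

The values $z(0)$ and $E^v_j(0)$ are rational functions of finitely many Taylor coefficients of the data, with powers of $\det z(0)$ as denominators. Regularity is thus a Zariski open condition on these coefficients. It holds generically as soon as it holds once, and we now give examples.

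**Generic forcing.** Take $h=0$ and $z=I$. Then $v=\gamma$ and $b\equiv d\gamma+\gamma\theta\gamma$. By Sec. 3.3, this solution is regular whenever the 1-jet of $\gamma$ at $0$ lies outside a proper algebraic subset.

**The case $\gamma=I$, $m=n-2$.** Take $h=0$ and

$$
z_{rs}=\delta_{rs}+y^s\Big(\kappa_{rs}+\sum_k\kappa^k_{rs}u^r_k\Big),
$$

with constant matrices $\kappa,\kappa^k$. This solves (17), with $Y_{rs}=-\kappa_{rs}-\sum_k\kappa^k_{rs}u_k^r$. Equation (24) gives, at $x=0$,

$$
b\equiv\theta(I+\kappa)+\sum_k\omega_k\kappa^k.
$$

Let $\nu_r$ span the line annihilated by $\theta_r,\omega^r_1,\dots,\omega^r_m$. By (A2), the formula above realizes, up to $\equiv$, every $b$ with $b_{rr}(\nu_r)=0$ for all $r$.

Choose a generic $b'$. It satisfies the regularity conditions, and the matrix $J_{rs}=b'_{rs}(\nu_s)$ is invertible. Let $\Pi$ be a permutation matrix with zero diagonal, and put $b=\Pi J^{-1}b'$. Then $b_{rr}(\nu_r)=\Pi_{rr}=0$. The regularity conditions are invariant under left multiplication of $b$ by an invertible matrix, so the corresponding solution is regular.

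This proves part 3. The dimension of the solution space is exactly $m+1$, and it equals $n-1$ for $m=n-2$.

### 4.4 Kernels of higher dimension

The paper [6] ends by asking about kernels of dimension $D>1$. We can describe the solutions that such kernels generate.

Write $X^{(i)}=\partial^i_{x^1}X$. Assume that $\ker\Psi$ has a holomorphic basis, and that $X\mapsto(CX,C^{(1)}X,\dots,C^{(D-1)}X)$ maps it isomorphically onto $\mathbb C^{DQ}$. Let $K$ satisfy

$$
\Psi K=0,\qquad C^{(l)}K=\delta_{l,D-1}I\quad(l<D).
$$

Differentiation shows that $C^{(l)}K^{(i)}$ is $0$ for $l+i<D-1$ and $(-1)^iI$ for $l+i=D-1$. From $(\Psi K^{(i)})_{x^1}=\Psi K^{(i+1)}+\Phi CK^{(i)}$ we then get $\Psi K^{(i)}=0$ for $i<D$, and $\Psi K^{(D)}=(-1)^D\Phi$. Hence $K,\dots,K^{(D-1)}$ form a basis of the kernel, and

$$
U=(-1)^DK^{(D)}+\sum_{i<D}K^{(i)}f_i(x), \tag{25}
$$

with arbitrary matrix functions $f_i$.

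Put $h=C^{(D)}K$ and $z=GK$. The expression $K_{x^j}-K_{x^1}B_j-K[h,B_j]$ is annihilated by $\Psi$ and by every $C^{(l)}$ with $l<D$. It therefore vanishes, so $dK+K\theta h\equiv0$. Multiplying by $C^{(D)}$ and by $G$ gives (5) and (17) again.

Now differentiate $dK+K\theta h=(K^{(1)}+Kh)\theta$ repeatedly in $x^1$, and multiply by $G$ and its derivatives. By (A2) and induction, each product of a derivative of $G$ with a $K^{(i)}$ is a differential polynomial in $h$ and $z$.

Likewise, $C^{(l)}K^{(i)}=(-1)^ih$ for $l+i=D$. For $l+i=D+1$, the off-diagonal part of $C^{(l)}K^{(i)}$ is determined by $h$, as in (16).

By (25), all the fields are therefore determined by $h$, $z$ and the $f_i$. A larger kernel adds the arbitrary functions $f_i$, which closing relations have to fix, but no further spectral data.

## 5 Conclusions

The dressing method with a nontrivial kernel yields completely integrable systems in every dimension $n\ge4$. Their regular solutions depend on functions of $n-1$ variables, are all obtained from a linear integral equation, and admit a Lax representation.

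The proof also shows the limit of the mechanism. After an invertible differential substitution, all the nonlinearity lies in the $N$-wave system (5), and the extra dimensions are carried by the linear system (17). The method therefore does not produce an irreducibly higher-dimensional soliton equation.

Our results are local and analytic. We have not decided whether (15) and (16) follow generically from (2) when $n=4,5,6$, nor whether the dressing is complete for the nonlinear systems associated with $D>1$.
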